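\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\fil}{\mathrm{Fil}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\nr}{\mathrm{un}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\Jm}{J_{\mathrm{max}}}
\newcommand{\HH}{H^1(G_K,\Fpbar(\chi))}

\title[The Artin--Hasse basis and Serre weights]{A short proof of the Artin--Hasse
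basis theorem and of the explicit recipe for Serre weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an unramified extension of $\Q_p$ and $\chi$ a mod $p$ character of its
Galois group. Demb\'el\'e, Diamond and Roberts constructed an explicit basis of $\HH$
from the Artin--Hasse exponential. We give a short proof of their theorem, for all $p$
and $\chi$. It rests on the fact that one interval is a fundamental domain both for
multiplication by $p$ and for translation by the ramification index. No dimension
formula or ramification theory is needed, and their computation of the ramification
filtration becomes a corollary. We then give a direct proof of their conjecture on Serre
weights, first proved by Calegari, Emerton, Gee and Mavrides, without using the
classification theorems of Gee, Liu and Savitt.
\end{abstract}

\maketitle

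\section{Introduction}

The weight part of Serre's conjecture predicts the weights in which a mod $p$ Galois
representation $\rho$ is modular. For totally real fields unramified at $p$, the
prediction is due to Buzzard, Diamond and Jarvis \cite{bdj}. Suppose that $K$ is the
completion at a prime over $p$, and that $\rho|_{G_K}$ is an extension of $\chi_2$ by
$\chi_1$. Their recipe then asks whether the extension class lies in a subset $L_V$ of
$\HH$, where $\chi=\chi_1\chi_2^{-1}$ and $L_V$ is defined by means of crystalline lifts.

The main theorem of Demb\'el\'e, Diamond and Roberts \cite[Thm.~5.1, Cor.~5.2]{ddr}
provides an explicit basis of $\HH$. They conjectured that $L_V$ is spanned by a specified
part of it \cite[Conj.~7.2]{ddr}, and this was proved by Calegari, Emerton, Gee and
Mavrides \cite{cegm}. Our first purpose is to give a simpler proof of the basis theorem
(Theorem~\ref{thm:basis}). Our second is to do the same for the conjecture
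(Theorem~\ref{thm:spaces}).

The proof of the basis theorem in \cite{ddr} begins by finding the jumps of the
ramification filtration on $\HH$. This is done by counting patterns of digits and
comparing the total with the dimension given by the local Euler characteristic formula.
The proposed basis is then tested against each range of jumps in turn. Steinmetz's
extension to ramified $K$ \cite{steinmetz} follows the same plan.

We replace these steps by one observation. Let $M$ be a tame extension of $K$ which
trivializes $\chi$, with ramification index $e$. Up to two small summands,
$M^\times\otimes\F_p$ has one piece for each positive integer $n<pe/(p-1)$ prime to $p$.
The interval
$$\left[\frac{e}{p-1},\ \frac{pe}{p-1}\right)$$
is a fundamental domain for multiplication by $p$, so Frobenius moves each piece to a
unique degree in it. The interval also has length $e$, so it contains each residue class
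modulo $e$ once, and the $\chi$-eigenvectors can be read off. Moving them back gives
exactly the elements defined in \cite{ddr}.

The other ingredients are classical, and we include their short proofs.
Lemma~\ref{lem:AH} uses the Artin--Hasse function of a Witt vector, as in the work of
Hasse and Shafarevich, and Lemma~\ref{lem:units} is Hensel's analysis of principal units;
see \cite[Ch.~I, VI]{fv}. The closest precedent for the observation above is a counting
lemma of Iwasawa \cite[Lemma~1]{iwasawa}, which determines the principal units modulo
$p$th powers as an abstract Galois module. Dalawat \cite{dalawat} proves that lemma by
comparing the integers prime to $p$ with an interval. Here the count is replaced by an
equivariant bijection, which is what identifies individual basis vectors.

The proof of the conjecture in \cite{cegm} starts from the classification of reductions of
crystalline representations by Gee, Liu and Savitt \cite{gls}, its extension to $p=2$ by
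Wang \cite{wang}, and a theorem of Diamond and Savitt \cite{ds}. Bartlett and Steinmetz
\cite{bs} give another proof for $p>2$, again starting from work of Gee, Liu and Savitt.
We use none of these results. From $p$-adic Hodge theory we need only the general
theorems of Kisin \cite{kisin} and of Bloch and Kato \cite{bk}. We do keep the
reciprocity computation of \cite{cegm}, and our use of pole orders to describe $L_V$ is
close to \cite{bs}. Integrality statements like Lemma~\ref{lem:theta} appear in
\cite{gls,gaoliu,bgk}, where they come from the Galois action or from prismatic methods;
Gao and Liu \cite{gaoliu} use them to reprove a structure theorem of \cite{gls}. We obtain
the case we need by iterating the commutation relation with Frobenius, a device familiar
from \cite{kisin,llhlm}.

Section~\ref{sec:notation} fixes notation. Sections~\ref{sec:AH} and~\ref{sec:basis}
contain the whole proof of the basis theorem, and deduce from it the description of the
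ramification filtration in \cite[Thm.~3.1]{ddr}. Sections~\ref{sec:spaces}
and~\ref{sec:crys} are needed only for the conjecture: the first states it and treats the
combinatorics, and the second completes the proof.

\section{Notation and background}\label{sec:notation}

\subsection{Tame signatures}
Let $p$ be any prime and $K/\Q_p$ an unramified extension of degree $f$, with residue
field $k$ and inertia group $I_K$. Number the embeddings $k\to\Fpbar$ by $T=\Z/f\Z$ so
that $\tau_{i+1}=\tau_i^p$, and let $\omega_i:I_K\to\Fpbar^\times$ be the fundamental
character attached to $\tau_i$. We view sequences indexed by $T$, and subsets of $T$, as
periodic objects on $\Z$. For $s\in\Z^T$ put
$\langle s\rangle_i=(p^f-1)^{-1}\sum_{j=0}^{f-1}s_{i+j}p^j$. This is the only periodic
solution of
\begin{equation}\label{eqn:rec}
p\langle s\rangle_{i+1}=\langle s\rangle_i+s_i .
\end{equation}
We have $\prod_j\omega_j^{s_j}=\omega_i^{(p^f-1)\langle s\rangle_i}$, and this character
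is trivial if and only if $\langle s\rangle_i\in\Z$.

Fix a character $\chi:G_K\to\Fpbar^\times$. Its \emph{tame signature} is the unique
$a\in\{1,\dots,p\}^T$ other than $(p,\dots,p)$ with $\chi|_{I_K}=\prod\omega_i^{a_i}$.
Put $\nu=\langle a\rangle$. The bounds on $a$ give
\begin{equation}\label{eqn:window}
\frac1{p-1}\le\nu_i<\frac p{p-1}.
\end{equation}

\subsection{The field $M$}
As in \cite[\S5]{ddr}, let $M=L(\pi)$ be any field with $\chi|_{G_M}=1$, where $L/K$ is
unramified of degree prime to $p$, and $\pi^e$ is a uniformizer of $K$ for some $e$
dividing $p^f-1$. Let $l$ be the residue field of $L$. The group $G=\gal(M/K)$ has order
prime to $p$, so restriction and local class field theory give
$\HH=\mathrm{Hom}_G(M^\times,\Fpbar(\chi))$. This is the dual of the $\chi$-eigenspace
$U_\chi$ of $M^\times\otimes\Fpbar$.

Put $\omega_\pi(g)=g(\pi)/\pi$, a root of unity which we also view in $k^\times$. On
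$I_K$ we have $\tau_i\circ\omega_\pi=\omega_i^{(p^f-1)/e}$, a character of order $e$.
Since $\chi^e$ is trivial on $I_K$, the numbers $m_i=e\nu_i$ are integers, and
$$\chi=\xi\cdot(\tau_i\circ\omega_\pi)^{m_i}$$
for a character $\xi$ of $\gal(L/K)$. By (\ref{eqn:rec}), $\xi$ does not depend on $i$.

We have $l\otimes\Fpbar=\bigoplus_{i\in T}l_i$, where $l_i=l\otimes_{k,\tau_i}\Fpbar$ is
the regular representation of $\gal(L/K)$. Let $\lambda_i$ span its $\xi$-eigenspace.
Let $G$ act on $l[x]$ by $g(bx^n)=g(b)\omega_\pi(g)^nx^n$. The $p$th power map $\varphi$
of $l[x]$ commutes with $G$. We extend all $\F_p$-linear maps $\Fpbar$-linearly; thus
$\varphi(\lambda_{i+1}x^n)$ is a non-zero multiple of $\lambda_ix^{pn}$.

\section{The Artin--Hasse exponential}\label{sec:AH}

\subsection{Additivity}
Let $E(x)=\exp\bigl(\sum_{n\ge0}x^{p^n}/p^n\bigr)\in1+x+x^2\Z_p[[x]]$ be the Artin--Hasse
exponential, and write $[b]\in\CO_L$ for the Teichm\"uller lift of $b\in l$.

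\begin{lemma}\label{lem:AH}
The formula $\varepsilon(\sum b_nx^n)=\prod E([b_n]\pi^n)$ defines a $G$-equivariant
homomorphism $\varepsilon:xl[x]\to M^\times\otimes\F_p$.
\end{lemma}

\begin{proof}
For $w\in\CO_L$ put $E_w=\exp\bigl(\sum_n\varphi^n(w)x^{p^n}/p^n\bigr)$, where $\varphi$
is the Frobenius of $L$. The map $w\mapsto E_w\in1+xL[[x]]$ is $\Z_p$-linear, and
$E_{[b]}=E([b]x)$. Teichm\"uller lifts span $\CO_L$ over $\Z_p$, so every $E_w$ lies in
$1+x\CO_L[[x]]$. Thus $w\mapsto E_w(\pi^n)$ induces a homomorphism
$\CO_L/p\to M^\times\otimes\F_p$, and it sends $b$ to $E([b]\pi^n)$. Equivariance holds
because $g(\pi)/\pi$ is a Teichm\"uller lift.
\end{proof}

\subsection{Units modulo $p$th powers}
Let $v$ be the valuation with $v(\pi)=1$. Call $v(y)$ the \emph{level} of a principal
unit $1+y$, and for real $t>0$ let $U_t$ be the group of units of level at least $t$. Put
$$e_1=\frac e{p-1},\qquad N=\{\,n\in\Z\mid 0<n<pe_1,\ p\nmid n\,\},\qquad
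X_N=\bigoplus_{n\in N}lx^n,$$
and let $C$ be the image of $U_{pe_1}$ in $M^\times\otimes\F_p$.

\begin{lemma}\label{lem:units}\leavevmode
\begin{enumerate}
\item The map $\varepsilon$ is injective on $X_N$, and
$M^\times\otimes\F_p=\langle\pi\rangle\oplus\varepsilon(X_N)\oplus C$.
The image of $U_t$ is $\bigoplus_{n\in N,\,n\ge t}\varepsilon(lx^n)\oplus C$ if
$t\le pe_1$, and is zero otherwise.
\item We have $C=0$ unless $M$ contains a root $\gamma$ of $\gamma^{p-1}=-p$. In that
case $1+[b]\gamma^p\mapsto\tr_{l/\F_p}b$ is an isomorphism $C\to\F_p$, and $G$ acts on
$C$ by the cyclotomic character.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v(y)=n>0$, then $(1+y)^p\equiv1+y^p+py\bmod\pi^{n+e+1}$. So the $p$th power map sends
$U_n/U_{n+1}$ bijectively to $U_{pn}/U_{pn+1}$ if $n<e_1$, and to $U_{n+e}/U_{n+e+1}$ if
$n>e_1$. Hence no $p$th power has its level in $N$, and by completeness every unit of
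level greater than $pe_1$ is a $p$th power.

Let $\sum b_nx^n\in X_N$ be non-zero. The product of $\prod E([b_n]\pi^n)$ with any
element of $U_{pe_1}$ has its level in $N$, so is not a $p$th power. In the other
direction, a unit of level $n<pe_1$ can be moved to a higher level by dividing by some
$E([b]\pi^n)$ if $p\nmid n$, and by a $p$th power if $p\mid n$. This proves (1).

For (2) we may assume $e_1\in\Z$. Then $C$ is the cokernel of the map
$$U_{e_1}/U_{e_1+1}\to U_{pe_1}/U_{pe_1+1},\qquad 1+y\mapsto1+y^p+py,$$
between groups of equal order. A non-trivial element of the kernel has
$y^{p-1}\in-pU_1$, and then $\gamma$ exists by Hensel's lemma. Given $\gamma$, the map is
$1+[b]\gamma\mapsto1+[b^p-b]\gamma^p$, and the elements $b^p-b$ form the kernel of the
trace. Finally, $g\mapsto g(\gamma)/\gamma$ reduces to the cyclotomic character.
\end{proof}

\section{A basis for the cohomology}\label{sec:basis}

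\subsection{The elements $u_i$, $u_\triv$ and $u_\cyc$}
The definitions are those of \cite[\S\S5.1--5.2]{ddr}. For $i\in T$ put
$u_i=\varepsilon(y_i)$, where
$$y_i=\begin{cases}
\lambda_{i+1}x^{m_{i+1}}&\text{if $a_{i+1}\ne p$,}\\
\lambda_{j+1}x^{m_{j+1}-e}&\text{if $a_{i+1}=p$, and $j>i$ is least with $a_{j+1}\ne p-1$.}
\end{cases}$$
Let $n_i'$ be the degree of $y_i$. If $\chi$ is trivial, put $u_\triv=\pi\otimes1$. If
$\chi$ is cyclotomic, then $\gamma\in M$, and we put $u_\cyc=E([b]\gamma^p)\otimes1$ for
any $b\in l$ with $\tr_{l/\F_p}b\ne0$. For $p=2$ these last two cases coincide.

The rule for $y_i$ simply extracts as many $p$th roots as possible:

\begin{lemma}\label{lem:root}
We have $m_{i+1}=p^tn_i'$ with $t\ge0$ and $p\nmid n_i'$, and $\varphi^t(y_i)$ is a
non-zero multiple of $\lambda_{i+1}x^{m_{i+1}}$.
\end{lemma}

\begin{proof}
By (\ref{eqn:rec}), $pm_{j+1}=m_j+ea_j$ for all $j$. So $p\mid m_j$ if and only if
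$a_j=p$, and then $m_j=p(m_{j+1}-e)$. Likewise $p\mid m_j-e$ if and only if $a_j=p-1$, and
then $m_j-e=p(m_{j+1}-e)$. The lemma follows, with $t=0$ in the first case of the
definition and $t=j-i$ in the second.
\end{proof}

\subsection{The basis theorem}

\begin{theorem}[{\cite[Thm.~5.1]{ddr}}]\label{thm:basis}
The space $U_\chi$ has a basis formed by the $u_i$ for $i\in T$, the element $u_\triv$ if
$\chi$ is trivial, and the element $u_\cyc$ if $\chi$ is cyclotomic.
\end{theorem}

\begin{proof}
Take $\chi$-eigenspaces in Lemma~\ref{lem:units}(1). The summand $\langle\pi\rangle$ is
fixed by $G$, since $g(\pi)/\pi$ is a $p$th power; it accounts for $u_\triv$. The summand
$C$ accounts for $u_\cyc$, by Lemma~\ref{lem:units}(2). It remains to show that the $y_i$
form a basis of the $\chi$-eigenspace of $X_N\otimes\Fpbar$.

Let $Q=\Z\cap[e_1,pe_1)$ and $X_Q=\bigoplus_{m\in Q}lx^m$. For each $n\in N$ there is
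exactly one $t\ge0$ with $p^tn\in Q$, and each element of $Q$ arises exactly once in this
way. Applying $\varphi^t$ to $lx^n$ therefore defines a $G$-isomorphism
$$X_N\overset{\sim}{\longrightarrow}X_Q .$$
Inertia acts on $l_ix^m$ through $\chi$ if and only if $m\equiv m_i\bmod e$. Now $Q$
consists of $e$ consecutive integers, and contains $m_i$ by (\ref{eqn:window}). So the
$\chi$-eigenspace of $X_Q\otimes\Fpbar$ has the basis $\{\lambda_ix^{m_i}\}_{i\in T}$. By
Lemma~\ref{lem:root}, the preimages of these vectors are the $y_i$, up to non-zero scalars.
\end{proof}

\begin{corollary}[{\cite[Cor.~5.2]{ddr}}]\label{cor:basis}
The space $\HH$ has a dual basis, formed by classes $c_i$ for $i\in T$, a class $c_\nr$
if $\chi$ is trivial, and a class $c_\tr$ if $\chi$ is cyclotomic.
\end{corollary}

\subsection{The ramification filtration}
Let $\fil^s\subset\HH$ consist of the classes whose restriction to the upper ramification
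group $G_K^w$ vanishes for all $w>s-1$. Define the \emph{slopes} of $c_\nr$, $c_i$ and
$c_\tr$ to be $0$, $1+n_i'/e$ and $1+\frac p{p-1}$ respectively.

\begin{corollary}\label{cor:fil}
The space $\fil^s$ is spanned by the basis vectors of slope at most $s$.
\end{corollary}

\begin{proof}
For $w>0$ we have $G_K^w=G_M^{ew}$, and the image of this group in $G_M^{\mathrm{ab}}$
corresponds to $U_{ew}$ \cite[IV.3, XV.2]{serre}. So for $s\ge1$ the claim follows from
Lemma~\ref{lem:units}(1). Restriction from $I_K$ to wild inertia is injective on
cohomology, so $\fil^s=\fil^1$ for $0\le s\le1$. Finally $\fil^s=0$ for $s<0$.
\end{proof}

The slope of $c_i$ is $1+\nu_{i+1}\ge\frac p{p-1}$ if $a_{i+1}\ne p$. Otherwise it is
$\nu_{j+1}\in(1,\frac p{p-1})$, with $j$ as in the definition of $y_i$. The classes $c_i$
and $c_{i'}$ have the same slope exactly when $m_{i+1}=m_{i'+1}$, that is, when $i-i'$ is
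divisible by the period $f'$ of $a$. Each of these slopes thus has multiplicity $f/f'$,
and we recover all of \cite[Thm.~3.1]{ddr}.

\section{Distinguished subspaces}\label{sec:spaces}

\subsection{The sets $L_V$}
Let $\chi=\chi_1\chi_2^{-1}$. Let $V=V_{\vec d,\vec b}$ be a Serre weight, given by
integers $d_i$ and $1\le b_i\le p$ for $i\in T$. For $J\subset T$ put $h_i(J)=b_i$ if
$i\in J$, and $h_i(J)=0$ otherwise. Let $S_V$ be the set of $J$ such that
$$\chi_1|_{I_K}=\prod\omega_i^{d_i+h_i(J)},\qquad
\chi_2|_{I_K}=\prod\omega_i^{d_i+b_i-h_i(J)} .$$
We assume $S_V\ne\emptyset$. For $J\in S_V$, let $\tilde\chi_1,\tilde\chi_2$ be the
crystalline lifts of $\chi_1,\chi_2$ which have these exponents as labelled Hodge--Tate
weights and take Teichm\"uller values at $\Art_K(p)$. (The cyclotomic character has
weight $1$.) Let $L'_{V,J}\subset\HH$ consist of the reductions of crystalline extensions
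of $\tilde\chi_2$ by $\tilde\chi_1$. Put $L_{V,J}=L'_{V,J}$, with two exceptions:
\begin{itemize}
\item if $\chi$ is cyclotomic, $J=T$ and all $b_i=p$, take the whole of $\HH$;
\item if $\chi$ is trivial and $J\ne T$, add the line of unramified classes.
\end{itemize}
Then $L_V=\bigcup_{J\in S_V}L_{V,J}$.

Let $\CO$ be the integers in a large finite extension of $\Q_p$, with residue field $\F$,
and put $\psi=\tilde\chi_1\tilde\chi_2^{-1}\neq1$. The crystalline classes form a
saturated submodule of $H^1(G_K,\CO(\psi))$, of rank $|J|$ by \cite[Cor.~3.8.4]{bk}. Its
torsion is the cyclic module $H^0(G_K,\CO(\psi)\otimes\Q_p/\Z_p)$, which is non-zero
exactly when $\chi=1$. As $H^1(G_K,\CO(\psi))\otimes\F$ injects into $H^1(G_K,\F(\chi))$,
we obtain the familiar formula
\begin{equation}\label{eqn:dim}
\dim L'_{V,J}=|J|+\dim H^0(G_K,\Fpbar(\chi)).
\end{equation}

\subsection{The spaces $L_V^{\AH}$}
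We recall the definitions of \cite[\S7]{ddr}. Let $\Jm$ be the element of $S_V$ with the
following two properties.
\begin{itemize}
\item[(M1)] If $(b_i,\dots,b_j)=(p,p-1,\dots,p-1,1)$ and $i,\dots,j-1\notin\Jm$, then
$j\notin\Jm$.
\item[(M2)] If all $b_i=p-1$, or if $p=2$ and all $b_i=2$, then $\Jm\ne\emptyset$.
\end{itemize}
(An element of $S_V$ maximizing $\sum_ih_i(J)$ has both properties, and uniqueness follows
from Lemma~\ref{lem:max} below.)

For $j\in\Z$, put $\delta(j)=i$ if $(a_{i+1},\dots,a_j)=(p,p-1,\dots,p-1)$ for some $i<j$,
and put $\delta(j)=j$ if there is no such $i$. Note that $\delta$ is constant on the
interval $(\delta(j),j]$. If $\delta(J)\subset J$, put $\mu(J)=J$. Otherwise choose
$i_1\in\delta(J)\setminus J$, and let $j_1$ be the least integer in $J$ with
$\delta(j_1)=i_1$. List the elements of $J$ in $[j_1,j_1+f)$ as $j_1<\dots<j_r$. For
$\kappa>1$, put $i_\kappa=\delta(j_\kappa)$ if $i_{\kappa-1}<\delta(j_\kappa)$, and
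$i_\kappa=j_\kappa$ otherwise. Then $\mu(J)=\{i_1,\dots,i_r\}\subset T$.

Call $V$ \emph{exceptional} if $\chi$ is cyclotomic, $\Jm=T$ and all $b_i=p$. In that case
$L_V^\AH=\HH$. Otherwise $L_V^\AH$ is spanned by the $c_i$ with $i\in\mu(\Jm)$, and by
$c_\nr$ if $\chi$ is trivial.

\begin{theorem}[{\cite[Conj.~7.2]{ddr}, \cite{cegm}}]\label{thm:spaces}
For every choice of $M$ and $\pi$, we have $L_V=L_V^\AH$.
\end{theorem}

In particular $L_V^\AH$ does not depend on these choices. This is shown in
\cite[\S\S6--7]{ddr} by computing changes of basis; we neither use nor reprove those
computations.

\subsection{Two combinatorial lemmas}
For $J\in S_V$, put $s_i(J)=2h_i(J)-b_i=\pm b_i$ and $\sigma(J)=\langle s(J)\rangle$.
Since $\chi|_{I_K}=\prod\omega_i^{s_i(J)}$, we have $\sigma_i(J)\equiv\nu_i\bmod\Z$. The
first lemma is in the spirit of \cite[\S8]{gls}.

\begin{lemma}\label{lem:max}
For all $J\in S_V$ and all $j$ we have $\sigma_j(J)\le\sigma_j(\Jm)$. In particular, if
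$T\in S_V$ then $\Jm=T$.
\end{lemma}

\begin{proof}
The sequence $\Delta=\langle h(J)-h(\Jm)\rangle$ is integral, and we must show that
$\Delta_j\le0$ for all $j$. We have $\Delta_j\le p/(p-1)$. If some $\Delta_j=2$, or if all
$\Delta_j=1$, then (M2) fails. So if the lemma is false, there is a run
$\Delta_{i+1}=\dots=\Delta_j=1$ with $\Delta_i,\Delta_{j+1}\le0$. By (\ref{eqn:rec}), the
entries of $h(J)-h(\Jm)$ in positions $i,\dots,j$ are
$$p-\Delta_i,\quad p-1,\quad\dots,\quad p-1,\quad p\Delta_{j+1}-1.$$
These lie in $[-p,p]$, so $\Delta_i=\Delta_{j+1}=0$, and (M1) fails.
\end{proof}

\begin{lemma}\label{lem:mu}
Let $J\in S_V$ with $J\ne T$. Suppose that $\varphi^t(y_i)\in l_{j+1}x^m$ for some
$t\ge0$, where $m\le e\sigma_{j+1}(J)$. Then $i\in\mu(J)$.
\end{lemma}

\begin{proof}
Write $s,\sigma$ for $s(J),\sigma(J)$. We begin with some facts valid for all $j$. As
$J\ne T$ we have $\sigma_j<p/(p-1)\le\nu_j+1$, and hence $\sigma_j\le\nu_j<2$. The equation
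$p(\nu_{j+1}-1)=\nu_j+a_j-p$ shows that $\nu_{j+1}>1$ if and only if either $a_j=p$, or
$a_j=p-1$ and $\nu_j>1$. Since $\nu$ is identically $1$ when all $a_j=p-1$, it follows
that $\nu_{j+1}>1$ if and only if $\delta(j)<j$. Call $j$ \emph{full} if
$\sigma_{j+1}=\nu_{j+1}$. A full $j$ satisfies $\sigma_j=\nu_j+a_j-s_j$, so $s_j>0$ and
$j\in J$.

(a) \emph{If $\delta(j)<j$ and $\sigma_{j+1}>0$, then $J$ meets $(\delta(j),j]$.}
Suppose $j\notin J$. Then $\sigma_j=p\sigma_{j+1}+b_j>1$, so $j-1$ is full and lies in
$J$. Moreover $a_j=p\nu_{j+1}-\nu_j\le p(\sigma_{j+1}+1)-\sigma_j<p$, so $\delta(j)<j-1$.

(b) \emph{We have $\delta(J)\subset\mu(J)$.}
Here and in (c) we may assume $\delta(J)\not\subset J$, and we use induction on $\kappa$.
If $\delta(j_\kappa)\ne i_\kappa$, then
$\delta(j_\kappa)\le i_{\kappa-1}\le j_{\kappa-1}<j_\kappa$. So $\delta(j_\kappa)$ equals
$i_{\kappa-1}$ or $\delta(j_{\kappa-1})$.

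(c) \emph{Every full $j$ lies in $\mu(J)$.}
We show that $i_\kappa=j$ if $j=j_\kappa$ is full. We may assume $\delta(j)<j$, and must
check that $\kappa>1$ and $i_{\kappa-1}\ge\delta(j)$. If $a_j=p$, then
$\sigma_j\ge\nu_j$, so $\delta(j)=j-1$ is full and lies in $J$. Thus $\kappa>1$, and
$i_{\kappa-1}=j-1$ by induction. If $a_j=p-1$, then $\delta(j-1)=\delta(j)<j-1$ and
$\sigma_j\ge\nu_j-1>0$. By (a), $J$ meets $(\delta(j),j-1]$. So $\kappa>1$ by the
minimality of $j_1$, and $j_{\kappa-1}$ lies in this interval. Hence
$i_{\kappa-1}\ge\delta(j_{\kappa-1})=\delta(j)$.

Now take $i,j,m$ as in the statement. As $\varphi^t(y_i)$ is a $\chi$-eigenvector, we have
$m\equiv m_{j+1}\bmod e$. Since $0<m\le m_{j+1}<2e$, either $m=m_{j+1}$ or $m=m_{j+1}-e$.
Recall that just one Frobenius iterate of $y_i$ has its degree in $Q$, and that its
coefficient lies in $l_{i+1}$. In the first case, therefore, $i=j$ in $T$; also $j$ is
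full, so (c) applies. In the second case $\delta(j)<j$ and $\sigma_{j+1}>0$. The identities
in the proof of Lemma~\ref{lem:root} give $p^{j-\delta(j)}m=m_{\delta(j)+1}\in Q$, so
$i=\delta(j)$ in $T$. Then $i\in\delta(J)$ by (a), and (b) applies.
\end{proof}

\section{Reductions of crystalline extensions}\label{sec:crys}

\subsection{Kisin modules}
Choose $\pi_t$ with $\pi_0=\pi$ and $\pi_{t+1}^p=\pi_t$. Put $M_\infty=\bigcup M(\pi_t)$
and $K_\infty=\bigcup K(\pi_t^e)$. Their fields of norms \cite{wint} are $l((x))$ and
$k((z))$, where $x=(\pi_t)_t$ in the tilt of $\mathbf{C}_p$ and $z=x^e$. Thus
$G_{M_\infty}=G_{l((x))}$ and $G_{K_\infty}=G_{k((z))}$. Let $\gS=\CO_K[[z]]$, with
Frobenius $\varphi(z)=z^p$. Put $P=z-\pi^e\in\gS$ and
$\Pi=\prod_{n\ge0}\varphi^n(P/P(0))$.

Let $\Lambda$ be a stable $\Z_p$-lattice in a crystalline representation of $G_K$ with
weights in $[-p,0]$, and let $D=D_{\mathrm{cris}}(\Lambda[1/p])$. Kisin
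\cite[\S\S1.2, 1.3, 2.1]{kisin} attaches to $\Lambda$, functorially, a finite free
$\gS$-module $\gM$ with a semilinear map $\varphi$. In the covariant normalization it has
the following properties.
\begin{itemize}
\item[(K1)] The span $\varphi^*\gM$ of $\varphi(\gM)$ contains $P^p\gM$, and
$(\gM\otimes_\gS k((z))^{\mathrm{sep}})^{\varphi=1}$ is $\Lambda/p$ as a representation
of $G_{K_\infty}$.
\item[(K2)] We have $(\gM/z\gM)[1/p]\cong D$ as $\varphi$-modules. Over $K[[P]]$, the
inclusion $\varphi^*\gM\subset\gM$ becomes $D[[P]]\subset\sum_jP^{-j}(\fil^jD)[[P]]$.
\item[(K3)] Over the open unit disc, $\gM$ carries a derivation $N_\nabla$ over
$-z\Pi\,d/dz$ which vanishes modulo $z$ and satisfies
$N_\nabla\varphi=p(P/P(0))\,\varphi N_\nabla$.
\end{itemize}

Let $r=|p|^{1/p}$, and let $\CB$ be the ring of bounded analytic functions over $K$ on the
disc $|z|<r$. Its supremum norm is $\|\sum q_nP^n\|=\sup|q_n|r^n$, and the same formula
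defines a submultiplicative norm on $\CB[1/P]$. We give matrices the maximum norm.
Frobenius does not increase norms on $\CB$. Moreover $\varphi(\Pi)$ is a unit of $\CB$,
and $\eta=p/\varphi(P)$ lies in $\CB$ and has norm $1$. So $\theta=-(P/z\Pi)N_\nabla$ is a
derivation of $\gM\otimes\CB$ over $P\,d/dz$, and (K3) becomes
\begin{equation}\label{eqn:comm}
\theta\varphi=\eta z^{p-1}P\,\varphi\theta .
\end{equation}

\begin{lemma}\label{lem:theta}
Suppose that all Frobenius slopes of $D$ are positive. Then $\theta$ preserves the lattice
$\gM/P^p\gM$ in $(\gM\otimes\CB)/P^p$, and sends the image of $\varphi(\gM)$ into $p$
times this lattice.
\end{lemma}

\begin{proof}
Let $A$ and $\Theta$ be the matrices of $\varphi$ and $\theta$ in a basis of $\gM$. The
matrix $B=P^pA^{-1}$ has entries in $\gS=\CO_K[[P]]$, so the additive operator
$R(Y)=\eta A\varphi(Y)B$ does not increase norms. Equation (\ref{eqn:comm}) reads
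$\Theta A+PA'=\eta z^{p-1}PA\varphi(\Theta)$, that is,
$$\Theta-R(\Theta)=-PA'A^{-1}+\bigl((z/P)^{p-1}-1\bigr)R(\Theta).$$
The left side involves no negative powers of $P$, so we may discard them on the right. The
coefficients of $PA'A^{-1}$ are integral, and $\|z/P-1\|=r^{p-1}\le r$. Hence
$\|\Theta-R(\Theta)\|\le\max(1,r\|\Theta\|)$. By telescoping, the same bound holds for
$\Theta-R^n(\Theta)$ for all $n$.

Now $R^n(\Theta)$ is the product of $A\varphi(A)\cdots\varphi^{n-1}(A)$ and a matrix of
norm at most $\|\Theta\|$. For large $n$ the first factor has entries in $(p,z)\gS$, by
(K2) and the hypothesis, so it has norm at most $r$. Thus
$\|\Theta\|\le\max(1,r\|\Theta\|)$, and so $\|\Theta\|\le1$. By (\ref{eqn:comm}), elements
of $\theta\varphi(\gM)$ then have coordinates of norm at most $r^p=|p|$. It remains to note
that if $\|\sum q_nP^n\|\le1$ and $n<p$, then $|q_n|<|p|^{-1}$. As $K$ is unramified, this
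forces $q_n\in\CO_K$.
\end{proof}

\subsection{A bound for the poles}
For $Z\in l((x))\otimes\Fpbar$, choose $H\in l((x))^{\mathrm{sep}}\otimes\Fpbar$ with
$\varphi(H)-H=Z$. The \emph{Artin--Schreier character} of $Z$ is the homomorphism
$G_{M_\infty}\to\Fpbar$ given by $g\mapsto gH-H$.

\begin{proposition}\label{prop:poles}
Let $J\in S_V$ with $J\ne\emptyset,T$, and let $c\in L'_{V,J}$. Then $c|_{G_{M_\infty}}$
is the Artin--Schreier character of some $Z\in\bigoplus_jx^{-e\sigma_j(\Jm)}l_j[[x]]$.
\end{proposition}

\begin{proof}
Take a crystalline extension over $\CO$ lifting $c$, and twist it by a crystalline
character with weights $-d_i-b_i$. The resulting lattice $\Lambda$ has labelled weights
$\{0,-b_i\}$. The slopes of $D$ are $\frac1f\sum_{i\in J}b_i$ and
$\frac1f\sum_{i\notin J}b_i$, so Lemma~\ref{lem:theta} applies.

By functoriality $\CO$ acts on $\gM$ and commutes with $\varphi$ and $\theta$. Write
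$\gM=\bigoplus\gM_i$, with $\CO_K$ acting on $\gM_i$ through the lift of $\tau_i$; then
$\varphi(\gM_{i+1})\subset\gM_i$. Each $\gM_i$ has depth two over the regular ring
$\CO[[z]]$, so is free, of rank two. By (K2), after extending scalars to $\CO[1/p][[P]]$
it has a basis $v_1,v_2$ such that $v_1,P^{b_i}v_2$ is a basis for the span of
$\varphi(\gM_{i+1})$. With (K1), this shows that $\varphi:\gM_{i+1}\to\gM_i$ has
determinant $P^{b_i}$ times a unit. By (\ref{eqn:comm}), $\theta$ maps that span into $P$
times itself. Modulo $P$, therefore, $\theta v_1=0$ and $(\theta+b_i)v_2$ is a multiple of
$v_1$. Thus
\begin{equation}\label{eqn:sen}
\theta(\theta+b_i)=0\quad\text{on }\gM_i/P\gM_i .
\end{equation}

Now pass to $\gM\otimes_\CO\F$, on which $P=z$. By (K1), the subrepresentation coming from
$\chi_1$ gives a saturated $\varphi$-stable submodule of rank one. So there are bases
$\be_i,\bff_i$ with
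$$\varphi(\be_{i+1})=\alpha_i\be_i,\qquad\varphi(\bff_{i+1})=w_i\be_i+\beta_i\bff_i .$$
After rescaling them by elements of $1+z\F[[z]]$, we may assume that
$\alpha_i\in\F^\times z^{b_i-h_i}$ and $\beta_i\in\F^\times z^{h_i}$, with
$0\le h_i\le b_i$. Modulo $z^p$, the operator $\theta$ is a derivation over $z\,d/dz$ and
kills both displayed vectors, by Lemma~\ref{lem:theta}. This has two consequences.

First, if $h_i>0$ then $\theta\be_i\equiv(h_i-b_i)\be_i\bmod z$. By (\ref{eqn:sen}), $p$
divides $(h_i-b_i)h_i$, and so $h_i=b_i$. Thus $h=h(J')$ for some $J'\subset T$. Inertia
acts on the characters attached to the submodule and the quotient by
$\prod\omega_i^{h_i-b_i}$ and $\prod\omega_i^{-h_i}$. Undoing the twist, we see that
$J'\in S_V$.

Second, let $i\in J'$. Then $\theta\be_i\equiv0\bmod z^p$, so the second vector gives
$z\,dw_i/dz\equiv0\bmod z^{b_i}$. As $b_i\le p$, this means
$w_i\equiv w_i(0)\bmod z^{b_i}$. Replace $\bff_{i+1}$ by
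$\bff_{i+1}-\alpha_i^{-1}w_i(0)\be_{i+1}$ for each $i\in J'$. Then
$w_i/\beta_i\in\F[[z]]$ for all $i\in T$.

Finally, twist by the inverse of the quotient, which divides the $i$th matrix by
$\beta_i$, and extend scalars to $l((x))$. As $\chi|_{G_M}=1$, the submodule now has a
$\varphi$-invariant generator $\be=\sum g_i^{-1}\be_i$ with $g_i\in l_i((x))^\times$.
Invariance gives $g_i\in\F^\times x^{es_i(J')}\varphi(g_{i+1})$, so by (\ref{eqn:rec}) the
order of $g_i$ at $x=0$ is $-e\sigma_i(J')$. For $\bff=\sum\bff_i$ we have
$\varphi(\bff)=\bff+Z\be$, where $Z=\sum g_iw_i/\beta_i$. If $\varphi(H)-H=Z$, the
$\varphi$-invariants over the separable closure are spanned by $\be$ and $\bff-H\be$. So
$c|_{G_{M_\infty}}$ is a scalar multiple of the Artin--Schreier character of $Z$.
Lemma~\ref{lem:max} now gives the stated bound.
\end{proof}

\subsection{Reciprocity}
This step is taken from \cite{cegm}. It uses two classical facts.
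\begin{itemize}
\item If $\beta\in l((x))^\times$ is given by the norm-compatible sequence $(\beta_t)$,
then $\Art_{l((x))}(\beta)$ maps to $\Art_M(\beta_0)$ in $G_M^{\mathrm{ab}}$
\cite[Prop.~5.2]{aj}.
\item The Artin--Schreier character of $Z$ takes the value
$\pm\tr_{l/\F_p}\mathrm{Res}(Z\,d\beta/\beta)$ on $\Art_{l((x))}(\beta)$, with a sign
depending only on conventions (Schmid's formula \cite[XIV.5]{serre}).
\end{itemize}

\begin{lemma}\label{lem:res}
If $c\in\HH$ restricts to the Artin--Schreier character of $Z$, then
$$c(u_i)=\pm\,n_i'\,\tr_{l/\F_p}\mathrm{Res}\Bigl(Z\sum_{t\ge0}\varphi^t(y_i)\,\frac{dx}x\Bigr).$$
\end{lemma}

\begin{proof}
Taking logarithms shows that $\prod_{\zeta^p=1}E(\zeta y)=E(y^p)$. So for $b\in l$ and
$p\nmid n$, the sequence $\bigl(E([b^{1/p^t}]\pi_t^n)\bigr)_t$ is norm-compatible. It
defines the element $\beta=E(bx^n)$ of $l((x))$, and
$d\beta/\beta=n\sum_t(bx^n)^{p^t}dx/x$. Apply the two facts with $n=n_i'$, and extend
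linearly in $b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spaces}}
If $V$ is exceptional, both sides are $\HH$ by definition. Suppose it is not. By
Lemma~\ref{lem:max}, the first exception in the definition of $L_{V,J}$ then never occurs.
The unramified classes are the multiples of $c_\nr$, and
$\dim L_V^\AH\le\dim L'_{V,\Jm}$ by (\ref{eqn:dim}). So it is enough to prove that
$L'_{V,J}\subset L_V^\AH$ for all $J\in S_V$. Let $c\in L'_{V,J}$. We must show that
$c(u_i)=0$ for $i\notin\mu(\Jm)$, and that $c(u_\cyc)=0$ if $\chi$ is cyclotomic.

\emph{The case $\Jm=T$.}
Here $\mu(\Jm)=T$, so we may assume that $\chi$ is cyclotomic. As $V$ is not exceptional,
$\vec b$ is the tame signature $(1,\dots,1)$ of $\chi$. Since
$\prod_{i\notin J}\omega_i=1$, either $J=T$, or $p=2$ and $J=\emptyset$. In the first case
$\psi$ is the $p$-adic cyclotomic character, and $L'_{V,J}$ is spanned by Kummer classes
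of units \cite[Ex.~3.9]{bk}. In the second $\psi$ is its inverse, and $L'_{V,J}$ is spanned
by the reduction of the torsion class $(\psi-1)/2$, which is the Kummer class of $-1$. The
proof of Lemma~\ref{lem:units}(2) shows that $E([b]\gamma^p)$ becomes a $p$th power in the
unramified extension of $M$ of degree $p$. So its Hilbert symbol with any unit is trivial,
and $c(u_\cyc)=0$.

\emph{The case $\Jm\ne T$.}
Here $T\notin S_V$. If $J=\emptyset$, then $\chi\ne1$, since otherwise the complement of
$J$ would lie in $S_V$; so $c=0$ by (\ref{eqn:dim}). We may therefore take $Z$ as in
Proposition~\ref{prop:poles}. If $c(u_i)\ne0$, then by Lemma~\ref{lem:res} some
$\varphi^t(y_i)$ lies in $l_{j+1}x^m$ with $m\le e\sigma_{j+1}(\Jm)$. Hence
$i\in\mu(\Jm)$, by Lemma~\ref{lem:mu}.

Finally, suppose that $\chi$ is cyclotomic. We use the fact that the last paragraph holds
for every choice of $M$ and $\pi$. By Corollary~\ref{cor:fil}, the condition
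$c(u_\cyc)=0$ says that $c\in\fil^s$ for some $s<1+\frac p{p-1}$, so it does not depend
on these choices. Take $M=K(\gamma)$, so that $l=k$ and all $n_i'=1$. Since
$|\mu(\Jm)|<f$, we may pick $i\notin\mu(\Jm)$. Let $u_i$ and $u_i'$ be the elements
defined by the uniformizers $\gamma$ and $(1+p)\gamma$, with the same $\lambda_{i+1}$. For
$b\in k$ we have
$$E([b](1+p)\gamma)/E([b]\gamma)\equiv1-[b]\gamma^p\bmod\gamma^{p+1}.$$
So $u_i'-u_i$ lies in $C\otimes\Fpbar$, and corresponds to $-\tr_{k/\F_p}\lambda_{i+1}$
under Lemma~\ref{lem:units}(2). This is non-zero, since $\lambda_{i+1}$ is a non-zero
multiple of a primitive idempotent of $k\otimes\Fpbar$. Thus $u_\cyc$ is a multiple of
$u_i'-u_i$. As $c$ kills both $u_i$ and $u_i'$, it kills $u_\cyc$. \qed

\end{document}
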